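# Tunneling into a Luttinger liquid with a periodic modulation of arbitrary depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the singularities of the tunnel density of states at the edge of a periodically modulated Luttinger liquid, for any depth and shape of the modulation and any number of channels. The density of states is smooth except at sums of plasmon threshold frequencies, and at each such sum we obtain its singular part to all orders. For one channel the exponents and leading amplitudes are given in closed form, both at the edge and in the bulk. A localized plasmon repeats the zero-bias anomaly at every multiple of its frequency. For two weakly modulated channels, the interchannel gap binds a plasmon at all but two phases of the modulation. For one channel, the tunneling spectrum determines the concentration profile.

## I. Introduction

An electron added to a one-dimensional conductor must displace the electrons already there. In the bosonic description [1] this displacement is a coherent state of plasmons, in which the number of soft quanta diverges logarithmically. The density of states at the edge of a uniform single-channel liquid therefore obeys [2,3]

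$$\nu(\omega)\propto\omega^{g-1},\qquad g=s/v_F, \tag{1}$$

where $s$ and $v_F$ are the plasmon and Fermi velocities. Ref. [3] also gives the exponent for several channels.

An inhomogeneity that is smooth on the scale of the Fermi wavelength reflects plasmons [4], and the reflections produce structure in $\nu(\omega)$ [5]. Gramada and Raikh [6] studied a weak sinusoidal modulation of a single channel. They found an anomaly at the first plasmon gap, and showed that its shape depends on the phase of the modulation, partly because of a localized (Tamm) plasmon. Their result is of leading order in the modulation and includes one plasmon from the region of the gap. They also anticipated, without a calculation, anomalies from higher harmonics and from the coupling of different channels.

Strong modulation was treated by Silva-Valencia, Miranda and dos Santos [7], who found the effective low-energy parameters of a two-layer superlattice. Moosavi [8] solved the equations of motion for a general smooth profile by a Magnus expansion. It is also well known that $\nu$ can be expressed through an impedance, as in the theory of the dynamical Coulomb blockade [9,10]. To our knowledge, the finite-bias singularities of $\nu$ have not been found beyond the approximation of Ref. [6].

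Here we find them with no assumption on the depth or shape of the modulation or on the number of channels. The plasmon spectrum has a discrete set of *thresholds* $E_j$, such as band edges and localized modes. We show that $\nu$ can be singular only at the points $\omega_*=\sum_j n_jE_j$ with integers $n_j\ge0$, and we derive its full singular expansion there. For one channel the leading term is

$$\nu_{\rm sing}\propto|\omega-\omega_*|^{\,g-1+\sum_j n_j\kappa_j}, \tag{2}$$

with a logarithm or a jump in a derivative when the power is an integer. Here $g-1$ is the exact zero-bias exponent of the modulated liquid. The index $\kappa_j$ is $0$ for a localized plasmon, $3/2$ for an ordinary band edge, and $1/2$ for a band edge with which a localized plasmon has just merged. For tunneling into the bulk, every band edge has $\kappa_j=1/2$. All the prefactors follow from the transfer matrix of one period.

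Section II defines the model, and Sec. III relates $\nu$ to the impedance. Section IV analyzes the thresholds. Section V derives the singularities, works out a strongly modulated example, and treats the inverse problem. The results and their limits are discussed in Sec. VI.

## II. Hamiltonian

We put $\hbar=1$ and work at zero temperature. The liquid has $N$ channels and occupies $x>0$. Let $q_i(x)$ be the number of electrons of channel $i$ displaced through the point $x$, and let $\Pi_i(x)$ be the conjugate momentum. The Hamiltonian is

$$H=\int_0^\infty dx\left[\frac1{2\pi}\Pi^T\ell^{-1}(x)\,\Pi+\frac\pi2\,q'^Tc^{-1}(x)\,q'\right],\qquad q(0)=0. \tag{3}$$

The real symmetric matrices $\ell$ and $c$ play the roles of inductance and capacitance per unit length. We assume only that they have period $a$, are piecewise continuous, and have eigenvalues between two positive constants. A bar denotes the average over a period.

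For concentrations $n_i(x)$ and a short-range interaction matrix $V$,

$$\ell^{-1}={\rm diag}(v_i),\qquad c^{-1}={\rm diag}(v_i)+V/\pi,\qquad v_i=\pi n_i(x)/m_e. \tag{4}$$

For $N=1$ this is the model of Ref. [6], and $K(x)=\sqrt{c/\ell}$ is the local Luttinger parameter.

An electron is created at the edge by the operator

$$\Psi^\dagger=\exp\left(-i\int_0^\infty u^T\Pi\,dx\right), \tag{5}$$

where the real vector $u\neq0$ specifies the channel.

## III. General form of the density of states

First cut the liquid at $L=na$, with the convenient condition $c^{-1}q'=0$ at $x=L$. The normal modes satisfy

$$-(c^{-1}\Phi_\mu')'=\Omega_\mu^2\,\ell\,\Phi_\mu,\qquad \Phi_\mu(0)=0,\qquad\int\Phi_\mu^T\ell\,\Phi_{\mu'}dx=\delta_{\mu\mu'}. \tag{6}$$

Put $f_\mu=(c^{-1}\Phi_\mu')(0)$. Integrating Eq. (6) gives $\int\ell\,\Phi_\mu dx=f_\mu/\Omega_\mu^2$.

The substitution $q=\pi^{-1/2}\sum\Phi_\mu Q_\mu$, $\Pi=\pi^{1/2}\ell\sum\Phi_\mu P_\mu$ turns $H$ into $\frac12\sum(P_\mu^2+\Omega_\mu^2Q_\mu^2)$. The exponent in Eq. (5) becomes $-i\sqrt\pi\sum(u^Tf_\mu)P_\mu/\Omega_\mu^2$. The Gaussian average $\langle\Psi(t)\Psi^\dagger(0)\rangle=e^{-W(t)}$ then gives

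$$\nu(\omega)e^{-\omega/\omega_c}=\int\frac{dt}{2\pi}e^{i\omega t-W(t)},\qquad W(t)=\int\frac{\rho(d\Omega)}{\Omega}e^{-\Omega/\omega_c}\left(1-e^{-i\Omega t}\right). \tag{7}$$

Here $\omega_c$ is the usual ultraviolet cutoff, and the smooth factor $e^{-\omega/\omega_c}$ has been removed from the definition of $\nu$. At finite $L$ the measure $\rho$ is

$$\rho_L=\frac\pi2\sum_\mu\frac{(u^Tf_\mu)^2}{\Omega_\mu^2}\,\delta(\Omega-\Omega_\mu). \tag{8}$$

To take the limit $L\to\infty$, consider a classical solution with complex frequency $z$. The current $I=-izq$ and the voltage $U=-c^{-1}q'$ obey

$$U'=iz\,\ell\, I,\qquad I'=iz\,c\,U. \tag{9}$$

For solutions with $U(L)=0$, define the impedance matrix by $U(0)=\mathbf Z_LI(0)$. Green's identity gives $(\Omega_\mu^2-z^2)\int\Phi_\mu^T\ell q\,dx=f_\mu^Tq(0)$. Also, $U(0)=-z^2\int\ell q\,dx$. Expanding $q$ in the modes, we obtain

$$u^T\mathbf Z_Lu=-\frac{2iz}\pi\int\frac{\rho_L(d\Omega)}{\Omega^2-z^2}. \tag{10}$$

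Let $M(z)$ be the matrix that carries $(U,I)$ from $x=0$ to $x=a$. It is an entire function of $z$. By Eq. (9), the flux $J={\rm Re}\,I^\dagger U$ satisfies

$$J'=-{\rm Im}\,z\,\left(I^\dagger\ell I+U^\dagger cU\right). \tag{11}$$

For ${\rm Im}\,z>0$ the flux strictly decreases. This has three consequences.

* $M$ has no eigenvalue of modulus one, because the corresponding solution would have a periodic flux.
* $J(0)>0$ for solutions decaying at $+\infty$, and $J(0)<0$ for solutions decaying at $-\infty$. Since the form $J$ has signature $(N,N)$, both subspaces have dimension $N$.
* On the first subspace $I(0)\ne0$, so it can be written as $U(0)=\mathbf Z(z)I(0)$.

The subspace $U=0$ carries no flux, so it meets the second subspace only at zero. Its image under $M^{-n}$ therefore tends to the first one, which means that $\mathbf Z_L\to\mathbf Z$.

Put $Z=u^T\mathbf Zu$. The continuity theorem for functions with positive real part gives $\rho_L\to\rho$, where

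$$\rho={\rm Re}\,Z(\Omega+i0),\qquad Z(z)=-\frac{2iz}\pi\int_0^\infty\frac{\rho(d\Omega)}{\Omega^2-z^2}. \tag{12}$$

The theorem would allow an additional term linear in $z$. It is absent because $Z(iy)$ is bounded. Indeed, $yZ(iy)$ is the minimum of $\int(q'^Tc^{-1}q'+y^2q^T\ell q)dx$ over functions with $q(0)=u$, and the trial function $ue^{-yx}$ gives $O(y)$.

Finally, the Laplace transform of Eq. (7) is

$$\hat\nu(\tau)=\int_0^\infty\nu(\omega)e^{-\omega\tau}d\omega=\exp\int\frac{\rho(d\Omega)}\Omega\left(e^{-\Omega\tau}-e^{-\Omega/\omega_c}\right). \tag{13}$$

The cutoff thus affects only the normalization of $\nu$. Differentiation with respect to $\tau$ gives the known equation $\omega\nu(\omega)=\int_0^\omega\rho(d\Omega)\nu(\omega-\Omega)$ [9].

## IV. Plasmon spectrum

We call a point $E>0$ a *threshold* if $Z$ cannot be continued analytically through it. We first establish, for any $N$, how $Z$ behaves near the real axis.

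We use the following fact about analytic matrices [11]. In a small punctured disk around any point $E$, the eigenvalues of $M(z)$ are convergent power series in $(z-E)^{1/p}$ for some integer $p$. The eigenprojections are convergent series in the same variable, with finitely many negative powers.

Let $E>0$. In the upper half of the disk no eigenvalue crosses the unit circle. The projection onto the decaying solutions is therefore the sum of a fixed set of eigenprojections. Split it into its $N$ upper rows $\mathcal P_U$ and its $N$ lower rows $\mathcal P_I$. Then $\mathcal P_U=\mathbf Z\mathcal P_I$, and $\mathcal P_I$ has rank $N$. Inverting a minor of $\mathcal P_I$ that does not vanish identically, we find a convergent expansion

$$\frac{Z(z)}z=\sum_{\kappa=0,\,1/p,\,2/p,\dots}\beta_\kappa\,[-i(z-E)]^{\kappa-1}. \tag{14}$$

Negative values of $\kappa$ do not occur, since Eq. (12) implies $|Z|\le{\rm const}/{\rm Im}\,z$ near $E$. The series continues $Z$ through the real axis on both sides of $E$, so the thresholds are isolated.

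Near $z=0$,

$$\frac{M(z)-1}{iza}=\begin{pmatrix}0&\bar\ell\\ \bar c&0\end{pmatrix}+O(z).$$

The constant matrix has $N$ positive and $N$ negative eigenvalues. The projection onto the group of eigenvalues near the positive ones is analytic at $z=0$. For small $z=iy$, and hence in the whole upper half-disk, it projects onto the decaying solutions.

At $z=0$ its range is $U=\mathbf Z_0I$, where $\mathbf Z_0$ is the positive solution of $\mathbf Z_0\bar c\,\mathbf Z_0=\bar\ell$. Therefore $Z$ is analytic at zero, and

$$g\equiv Z(0)=u^T\bar c^{-1/2}\left(\bar c^{1/2}\bar\ell\,\bar c^{1/2}\right)^{1/2}\bar c^{-1/2}u>0. \tag{15}$$

This is the exponent of a uniform multichannel liquid [3] with the matrices $\bar\ell$ and $\bar c$. For $N=1$ it equals $(\bar\ell/\bar c)^{1/2}$, in agreement with Ref. [7]. For example, the profile $n=\bar n-n_M\cos(2\pi x/a+\varphi)$ in Eq. (4) gives

$$g=\left[\frac{(\bar n+m_eV/\pi^2)^2-n_M^2}{\bar n^2-n_M^2}\right]^{1/4}. \tag{16}$$

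We conclude that each bounded interval contains finitely many thresholds $0<E_1<E_2<\dots$, and that $\rho$ is analytic between them. Near zero, $\rho=g+\rho_2\Omega^2+\rho_4\Omega^4+\dots$, since $Z(-z^*)=Z(z)^*$.

### A. Localized modes

In this subsection and the next, $N=1$ and $u=1$. Write

$$M=\begin{pmatrix}A&iB\\ iC&D\end{pmatrix},\qquad AD+BC=1,\qquad T=\frac{A+D}2=\cos ka. \tag{17}$$

The functions $A,B,C,D$ are real for real $z$. Primes on them denote frequency derivatives. The eigenvector with eigenvalue $e^{ika}$, ${\rm Im}\,k>0$, gives

$$Z=\frac{e^{ika}-D}{iC}=\frac{\sin ka-i(A-D)/2}{C}. \tag{18}$$

We need three standard facts of Floquet theory [12].

* At an edge of an open gap, $T'\neq0$ and $M\ne\pm1$.
* At a closed gap, $M=\pm1$ and $1-T^2$ has a double zero.
* The positive zeros of $C$, which are the Dirichlet frequencies of one period, are simple. There is exactly one in the closure of each gap, and there are no others.

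It follows that $Z$ is analytic inside the bands and at closed gaps.

Inside an open gap $Z$ is imaginary, so only a pole can contribute to $\rho$. At a zero $E$ of $C$ the eigenvalues of $M$ are $A$ and $D=1/A$. If $|A|>1$, then $e^{ika}=D$, and the numerator in Eq. (18) vanishes. If $|A|<1$, there is a Tamm plasmon, and

$$\frac{\rho}{\Omega}=b\,\delta(\Omega-E),\qquad b=\frac{\pi|A^{-1}-A|}{E\,|C'|},\qquad\kappa=0. \tag{19}$$

The number $b$ is the mean number of quanta of this mode excited by the added electron.

### B. Extended modes

In a band, Eq. (18) gives

$$\rho=\sqrt{1-T^2}\,/\,|C|. \tag{20}$$

Near an edge $E$ of an open gap, $1-T^2\approx2|T'||\Omega-E|$. On the band side, $\rho/\Omega$ therefore equals $b|\Omega-E|^{\kappa-1}/\Gamma(\kappa)$ times an analytic function equal to one at $E$, where

$$\begin{aligned}
&\kappa=\tfrac32, && b=\frac{\sqrt{\pi|T'|/2}}{E\,|C|} &&\text{if } C(E)\ne0,\\
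&\kappa=\tfrac12, && b=\frac{\sqrt{2\pi|T'|}}{E\,|C'|} &&\text{if } C(E)=0.
\end{aligned} \tag{21}$$

The second case is that of a Dirichlet frequency lying exactly at the band edge. Equations (19) and (21) exhaust the thresholds of a single channel. Similar band-edge laws are familiar for the local density of modes in photonic crystals [13].

Now consider tunneling at the point $x=0$ of an *infinite* liquid. The exponent in Eq. (5) acquires the term $\pm i\pi q(0)$. The weight of a mode in Eq. (8) then becomes $\frac\pi2(|U(0)|^2+|I(0)|^2)$, with the normalization $\int\ell|I|^2dx=1$ [14].

On a ring of length $L$, such a Bloch wave carries the flux $J=v_g/L$, where $v_g$ is the group velocity. The two directions of propagation together give $L/\pi v_g$ modes per unit frequency. Hence

$$\rho_{\rm bulk}=\frac{|U|^2+|I|^2}{2J}=\frac{1+|Z|^2}{2\,{\rm Re}\,Z}=\frac{|B+C|}{2\sqrt{1-T^2}} \tag{22}$$

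in the bands, and $\rho_{\rm bulk}=0$ in the gaps. In the last step we used $BC=\sin^2ka+(A-D)^2/4$. This function is analytic at closed gaps and at zero, where it equals $g_{\rm bulk}=(g+g^{-1})/2$.

At an edge of an open gap, $BC=(A-D)^2/4\geq0$. If $B+C$ vanished there, we would have $B=C=0$ and $M=\pm1$, which is impossible. Thus every such edge, at every position of the contact, has

$$\kappa=\tfrac12,\qquad b=\frac{|B+C|}{E}\sqrt{\frac{\pi}{8|T'|}}>0. \tag{23}$$

### C. Interchannel gap

Let $N=2$, and let the modulation be weak:

$$\ell=\ell_0+\varepsilon\ell_1(x)+O(\varepsilon^2),\qquad c=c_0+\varepsilon c_1(x)+O(\varepsilon^2),\qquad \bar\ell_1=\bar c_1=0.$$

A linear change of channel variables makes $\ell_0=c_0={\rm diag}(1/s_1,1/s_2)$. We assume $s_1\ne s_2$, and write $u=(u_1,u_2)$ in the new basis. For the forward and backward waves $\psi^\pm=(U\pm I)/2$, Eq. (9) reads

$$(\psi^\pm)'=\pm iz\left[\frac{\ell+c}2\psi^\pm-\frac{\ell-c}2\psi^\mp\right]. \tag{24}$$

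Put $\sigma=2\pi/a$. Let the first harmonic of $(\ell_1-c_1)_{12}/2$ be $2\eta\cos(\sigma x+\varphi)$, with $\eta>0$. Define

$$\omega_{12}=\frac{\sigma}{s_1^{-1}+s_2^{-1}},\qquad\Delta=\frac{4\varepsilon\eta\,\omega_{12}^2}\sigma,\qquad z=\omega_{12}+\frac{\Delta}{2}w.$$

At $\varepsilon=0$ the matrix $M(\omega_{12})$ has two distinct double eigenvalues $e^{\pm i\omega_{12}a/s_1}$. They belong to the pairs $(\psi_1^+,\psi_2^-)$ and $(\psi_2^+,\psi_1^-)$. By degenerate perturbation theory, the first block of $M$ is $e^{i\omega_{12}a/s_1}[1+a\mathcal K+O(\varepsilon^2)]$, where

$$\mathcal K=i\begin{pmatrix}\Delta w/2s_1&-\varepsilon\eta\omega_{12}e^{i\varphi}\\ \varepsilon\eta\omega_{12}e^{-i\varphi}&-\Delta w/2s_2\end{pmatrix}. \tag{25}$$

The second block follows by exchanging $s_1$ and $s_2$.

The eigenvalues of $\mathcal K$ are

$$i\left[\tfrac14\Delta w\,(s_1^{-1}-s_2^{-1})\pm\varepsilon\eta\omega_{12}\sqrt{w^2-1}\right].$$

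Their real parts have opposite signs for ${\rm Im}\,w>0$, and also in a complex neighborhood of the interval $-1<w<1$. The decaying eigenvector has $\psi_2^-/\psi_1^+=e^{-i\varphi}r_0$, where $r_0=w-\sqrt{w^2-1}$ and $|r_0|<1$ for ${\rm Im}\,w>0$. The second block gives the same value for $\psi_1^-/\psi_2^+$.

The reflection matrix $r$, defined by $\psi^-(0)=r\psi^+(0)$, therefore tends to $e^{-i\varphi}r_0\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ as $\varepsilon\to0$. The convergence is locally uniform in this domain. Since $\mathbf Z=(1+r)(1-r)^{-1}$,

$$Z\to u_+^2\,\zeta(w,\varphi)+u_-^2\,\zeta(w,\varphi+\pi),\qquad\zeta=\frac{1+e^{-i\varphi}r_0}{1-e^{-i\varphi}r_0}, \tag{26}$$

with $u_\pm=(u_1\pm u_2)/\sqrt2$. On the real axis,

$${\rm Re}\,\zeta=\frac{\sqrt{w^2-1}}{|w-\cos\varphi|}\,\Theta(|w|-1)+2\pi|\sin\varphi|\,\Theta(-\sin\varphi)\,\delta(w-\cos\varphi), \tag{27}$$

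where $\Theta$ is the step function.

For one channel the same calculation has a single block and gives $Z\to g\zeta(w,\varphi)$. Equation (27) then reproduces the mode weights of Ref. [6], including the restriction of the Tamm plasmon to $\sin\varphi<0$.

For two channels this restriction disappears. Put $w=\cos\vartheta$ with $0<\vartheta<\pi$, so that $r_0=e^{-i\vartheta}$. Then $\det(1-r)\to1-e^{-2i(\varphi+\vartheta)}$, which has one simple zero whenever $\sin\varphi\ne0$.

By Hurwitz's theorem, the exact determinant has one simple zero nearby for all small $\varepsilon$. This zero is real, since it corresponds to a decaying eigenfunction of the self-adjoint problem (6). The residue converges as well. The interchannel gap therefore contains a true localized plasmon, with

$$E=\omega_{12}\pm\frac\Delta2\cos\varphi+o(\varepsilon),\qquad b=\pi u_\pm^2\,|\sin\varphi|\,\frac{\Delta}{\omega_{12}}+o(\varepsilon). \tag{28}$$

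The upper sign applies for $\sin\varphi<0$ and the lower sign for $\sin\varphi>0$.

## V. Asymptotes of the density of states

### A. Any number of channels

Fix an arbitrary $\omega_{\max}>E_1$. Choose two smooth cutoff functions with values in $[0,1]$.

* $\chi$ has bounded support and equals one on a neighborhood of $[0,\omega_{\max}]$. Its support contains no threshold above $\omega_{\max}$.
* $\chi_0$ equals one on $[0,E_1/2]$ and vanishes beyond $3E_1/4$.

If there are no thresholds, any positive number can serve as $E_1$.

Split $\rho$ in Eq. (13) into $\chi_0\rho$, $(\chi-\chi_0)\rho$ and $(1-\chi)\rho$. The last part contributes a factor that is the Laplace transform of $\delta(\omega)$ plus a measure supported above $\omega_{\max}$, up to a constant. For $\omega<\omega_{\max}$ we therefore have the exact *finite* sum

$$\nu={\rm const}\times\sum_{n\le2\omega_{\max}/E_1}\frac1{n!}\,\nu_0*\lambda^{*n},\qquad\lambda=(\chi-\chi_0)\frac\rho\Omega. \tag{29}$$

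Here $*$ denotes convolution, and $\nu_0$ is the positive measure on $\omega\geq0$ with Fourier transform $G_0(t)=\exp[-\int\chi_0\rho\,(1-e^{-i\Omega t})d\Omega/\Omega]$. The sum terminates because $\lambda$ is supported above $E_1/2$.

We now expand the Fourier transform of each factor as $t\to+\infty$.

For $G_0$, subtract $ge^{-\Omega}$ from $\chi_0\rho$, in any fixed units. The subtracted term contributes $-g\ln(1+it)$ to $\ln G_0$. The rest is the transform of a smooth, rapidly decreasing function on the half-line, and repeated integration by parts gives

$$G_0(t)\sim{\rm const}\times(it)^{-g}\exp\sum_{k=2,4,\dots}\frac{(k-1)!\,\rho_k}{(it)^k}, \tag{30}$$

with a positive constant.

The measure $\lambda$ has compact support and is smooth away from the thresholds. Near a threshold it is the real part of the series (14). The transform of one term is

$$\int d\Omega\,[0-i(\Omega-E)]^{\kappa-1}e^{-i\Omega t}=\frac{2\pi e^{-iEt}}{\Gamma(1-\kappa)\,t^{\kappa}}\quad(t>0),$$

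and it vanishes for $t<0$. The complex conjugate term thus contributes nothing at positive $t$.

Multiplying a term by a smooth cutoff equal to one near $E$ changes its transform only by a rapidly decreasing function [15]. The remainder of the series (14) can be made as smooth as we wish by keeping enough terms. Hence

$$\int\lambda(d\Omega)e^{-i\Omega t}\sim\sum_je^{-iE_jt}h_j(t),\qquad h_j(t)=\pi\sum_\kappa\frac{\beta_{\kappa}(E_j)}{\Gamma(1-\kappa)}\,t^{-\kappa}. \tag{31}$$

The analytic terms $\kappa=1,2,\dots$ drop out. At least one other term is present, because $E_j$ is a threshold.

These expansions are conveniently collected in the formal series

$$\nu_*\,(it)^{-g}\exp\left[\sum_{k=2,4,\dots}\frac{(k-1)!\,\rho_k}{(it)^k}+\sum_je^{-iE_jt}h_j(t)\right]=\sum_{\omega_*,\gamma}\mathcal A(\omega_*,\gamma)\,\frac{e^{-i\omega_*t}}{t^{\gamma}}, \tag{32}$$

where $\nu_*>0$ is the overall normalization. The frequencies on the right are $\omega_*=\sum n_jE_j$, and all exponents satisfy $\gamma\ge g$. Only finitely many terms have both $\omega_*$ and $\gamma$ bounded. For $\omega_*\le\omega_{\max}$ the coefficients are those of the Fourier transform of Eq. (29).

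Since that sum is real, it is recovered from its transform by the operation $\frac1\pi{\rm Re}\int_0^\infty dt\,e^{i\omega t}$. Up to an entire function of $\delta$, the integral $\int_1^\infty e^{i\delta t}t^{-\gamma}dt$ equals

$$\Lambda_\gamma(\delta)=\begin{cases}\Gamma(1-\gamma)\,(0-i\delta)^{\gamma-1},&\gamma\text{ not an integer},\\[1mm] -\dfrac{(i\delta)^n}{n!}\ln(0-i\delta),&\gamma=n+1.\end{cases} \tag{33}$$

Terms with $\omega_*>\omega_{\max}$ are smooth for $\omega<\omega_{\max}$. A remainder $O(t^{-\gamma})$ with $\gamma>m+1$ transforms into a function with $m$ continuous derivatives. We arrive at the main result: **for any $N$, any periodic profile, any $\omega_{\max}$ and any integer $m\geq 0$,**

$$\boxed{\;\nu(\omega)=\frac1\pi\,{\rm Re}\sum_{\omega_*\le\omega_{\max}}\ \sum_{\gamma\le m+1}\mathcal A(\omega_*,\gamma)\,\Lambda_\gamma(\omega-\omega_*)+R_m(\omega)\;} \tag{34}$$

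**on $\omega<\omega_{\max}$, where $R_m$ has $m$ continuous derivatives.**

In particular, $\nu$ is infinitely differentiable away from the points $\omega_*$. At $\omega_*=0$, using $\nu=0$ for $\omega<0$, we get $\nu\simeq\nu_*\omega^{g-1}/\Gamma(g)$. All other amplitudes are thus fixed in units of the zero-bias amplitude $\nu_*$.

By Eq. (33), the function ${\rm Re}[\mathcal A\Lambda_\gamma]$ is singular whenever $\mathcal A\ne0$, and terms with larger $\gamma$ are smoother. So a point $\omega_*$ can fail to be singular only if different decompositions of $\omega_*$ into thresholds cancel one another. The lowest threshold has just one decomposition and is always singular.

There is also no cancellation for sums of localized frequencies. Terms with $\gamma=g$ come only from poles of $Z$, for which $h_j$ begins with the positive constant $b_j=\pi\beta_0(E_j)$. At such a sum the leading singularity is

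$$\nu_{\rm sing}=\nu_*\,\frac{(\omega-\omega_*)^{g-1}\,\Theta(\omega-\omega_*)}{\Gamma(g)}\sum_{\{n_j\}}\prod_j\frac{b_j^{n_j}}{n_j!}, \tag{35}$$

where the sum runs over decompositions of $\omega_*$ into pole frequencies. The weights have the Poisson form known for an isolated oscillator [9]. Equation (35) shows that each replica keeps the exact zero-bias exponent at any depth of modulation. It applies in particular to the interchannel mode (28).

### B. One channel

For a localized mode, Eq. (19) gives $h_j=b_j$. For a band edge, the one-sided laws (21) and (23) give

$$h_j=b_j(\pm it)^{-\kappa_j}\left[1+O(1/t)\right],$$

with the upper sign at the bottom of a band and the lower sign at the top. For a decomposition $\omega_*=\sum n_jE_j$, define

$$\mathcal W=\prod_j\frac{b_j^{n_j}}{n_j!},\qquad\gamma_+=g+\sum_{\rm bottoms}n_j\kappa_j,\qquad\gamma_-=\sum_{\rm tops}n_j\kappa_j,\qquad\gamma=\gamma_++\gamma_-.$$

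Its leading term in Eq. (32) is $\nu_*\mathcal W\,(it)^{-\gamma_+}(-it)^{-\gamma_-}e^{-i\omega_*t}$. With $\delta=\omega-\omega_*$, Eq. (34) gives for noninteger $\gamma$

$$\nu_{\rm sing}=\nu_*\mathcal W\,\frac{\Gamma(1-\gamma)}\pi\,|\delta|^{\gamma-1}\times\begin{cases}\sin\pi\gamma_+,&\delta>0,\\ \sin\pi\gamma_-,&\delta<0.\end{cases} \tag{36}$$

For $\gamma=n+1$ it gives

$$\nu_{\rm sing}=\nu_*\mathcal W\,\frac{\delta^n}{n!}\left[\frac{\cos\pi\gamma_-}2\,{\rm sgn}\,\delta-\frac{\sin\pi\gamma_-}\pi\ln|\delta|\right]. \tag{37}$$

Further terms of the same decomposition have $\gamma$ larger by a positive integer. If there are several decompositions, their contributions add. For bulk tunneling one replaces $g$ by $g_{\rm bulk}$ and uses Eq. (23). Two-sided laws of the form (36) also occur at the thresholds of nonlinear Luttinger liquids [16], where their origin is different.

The one-plasmon anomalies are listed below. The last column is the ratio of the amplitudes on the two sides, for noninteger $\gamma$.

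| Threshold | Power of $\lvert\delta\rvert$ | Above/below |
|---|---|---|
| Tamm plasmon | $g-1$ | above only |
| Band bottom, $C\ne0$ | $g+\frac12$ | above only |
| Band top, $C\ne0$ | $g+\frac12$ | $-\sin\pi g$ |
| Band bottom, $C=0$ | $g-\frac12$ | above only |
| Band top, $C=0$ | $g-\frac12$ | $\sin\pi g$ |
| Band bottom, bulk | $g_{\rm bulk}-\frac12$ | above only |
| Band top, bulk | $g_{\rm bulk}-\frac12$ | $\sin\pi g_{\rm bulk}$ |

For each type of threshold, the power and the ratio depend on the profile only through the zero-bias exponent.

### C. Layered liquid

Let each period consist of two uniform layers with $1/K=g_1$ and $1/K=g_2<g_1$. Let both layers have the same plasmon transit time $\tau_0$, and let the liquid begin with a full layer of the first kind. With $y=\Omega\tau_0$,

$$A=\cos^2y-\frac{g_2}{g_1}\sin^2y,\qquad D=\cos^2y-\frac{g_1}{g_2}\sin^2y,\qquad C=\left(\frac1{g_1}+\frac1{g_2}\right)\sin y\cos y.$$

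Equations (15) and (20) give $g=\sqrt{g_1g_2}$ and

$$\rho=\frac{g_1+g_2}2\sqrt{1-\frac{R^2}{\cos^2y}}\quad\text{for }|\cos y|>R,\qquad R=\frac{g_1-g_2}{g_1+g_2}. \tag{38}$$

At the odd multiples $j\Omega_0$ of $\Omega_0=\pi/2\tau_0$, we have $C=0$ and $|A|=g_2/g_1<1$. These are Tamm frequencies, and Eq. (19) gives

$$b_j=2d/j,\qquad d=g_1-g_2,\qquad j=1,3,5,\dots \tag{39}$$

As a check, average $\rho$ over a period in frequency. The bands contribute $g_2$ and the poles contribute $d$. The total is $g_1$, as it should be, since at short times only the first layer responds.

The sum in Eq. (35) can now be done, because $\sum_{j\ \rm odd}2X^j/j=\ln[(1+X)/(1-X)]$. Near every multiple $n\Omega_0$,

$$\nu_{\rm sing}=\nu_*\,p_n\,\frac{(\omega-n\Omega_0)^{g-1}\Theta(\omega-n\Omega_0)}{\Gamma(g)},\qquad\sum_{n\ge0}p_nX^n=\left(\frac{1+X}{1-X}\right)^{d}. \tag{40}$$

Thus $p_1=2d$, $p_2=2d^2$ and $p_3=(4d^3+2d)/3$. The anomaly at $2\Omega_0$ lies where no gap is open, and it is absent from a one-plasmon calculation.

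For alternating layers with $K=1/2$ and $K=1$ we have $d=1$, so that $p_n=2$ for all $n\ge1$. Every replica is then exactly twice as strong as the zero-bias anomaly.

### D. Recovering the profile

For one channel, the edge spectrum determines the modulation. By Eq. (13), $-\partial_\tau\ln\hat\nu$ is the Laplace transform of $\rho$. Hence $\nu(\omega)$, known for all $\omega>0$ up to a constant factor, determines $\rho$, and Eq. (12) determines $Z$.

In the coordinate $\xi=\int_0^xc\,dx$, the mode equation is that of a string, $-q_{\xi\xi}=z^2K^{-2}q$. For its decaying solution, $-q(0)/q_\xi(0)=i/(zZ)$. Krein's uniqueness theorem states that this function of $z$ determines the mass density of the string [17]. So $\nu$ determines $K(\xi)$.

In the model (4) with known $m_e$ and $V\neq0$, the relation $K^{-2}=1+V/\pi v$ then gives $v(\xi)$ and $c(\xi)$. The integral $x=\int d\xi/c$ recovers $n(x)$.

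Moreover, *$\nu$ is smooth at all $\omega>0$ if and only if $K$ is constant*, however the velocity is modulated. If $K$ is constant, $U=I/K$ solves Eq. (9), so $Z=1/K$ and $\nu$ is a pure power.

Conversely, suppose that $\nu$ is smooth. There is then no lowest threshold, so all gaps are closed. What remains is a version of Borg's theorem [18], which has a short proof.

With all gaps closed, $k(z)$ is analytic and real on the real axis, and ${\rm Im}\,k>0$ above it. Such a function is linear. Its slope at zero gives $k=z(\bar\ell\bar c)^{1/2}$.

Take $z=iy$ and any smooth positive periodic function $h(x)$. By Eq. (9), the logarithmic derivative of $|U|+h|I|$ is at most $y\max(\ell/h,hc)+|h'|/h$. Apply this bound to the growing Bloch solution over one period. Let $y\to\infty$, and then let $h$ tend to $\sqrt{\ell/c}$. The result is

$$(\bar\ell\,\bar c)^{1/2}\le\overline{\sqrt{\ell c}}. \tag{41}$$

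The Cauchy–Schwarz inequality gives the opposite bound, with equality only when $\ell/c$ is constant. Hence $K$ is constant.

## VI. Conclusion

The differential conductance of a tunnel contact is proportional to $\nu(eV_{\rm bias})$. Equation (34) describes all its singularities for a periodically modulated liquid with any number of channels, and Eqs. (36) and (37) make them explicit for one channel. The anomaly found in Ref. [6] is the weak-modulation limit of the lowest group. At strong modulation, the multi-plasmon anomalies can be as large as the one at zero bias.

Several consequences can be tested without knowing the profile. The replicas of a localized plasmon have the zero-bias exponent. An ordinary band edge has an exponent larger by $3/2$ at the end of the wire, and by $1/2$ in the bulk. The asymmetry at the top of a band is fixed by the zero-bias exponent alone.

The results are exact for the harmonic Hamiltonian (3) at zero temperature. This model neglects electron backscattering, the curvature of the electron spectrum and the finite range of the interaction. We have not estimated how these effects, or a finite temperature, modify the singularities. For several strongly modulated channels, the amplitudes are determined by Eqs. (14), (31) and (32), but we have not reduced them to closed form.
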